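\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Injective Hurewicz-like tests in the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sg}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pg}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\Dg}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bul}{\medskip\noindent$\bullet$\ }
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We determine the non-trivial Wadge classes $\Gamma$ of Borel sets for which one Hurewicz-like test, with one-to-one maps, recognizes the subsets of the plane that are not potentially in $\Gamma$. They are the non self-dual classes closed under countable modifications. Every other class requires $2^{\aleph_0}$ tests. The method also answers a question of Kechris and Marks about graphs of uncountable Borel chromatic number.}

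\section{Introduction.}

We use the descriptive set theoretic notation of [K]. By a theorem of Hurewicz, a Borel subset $A$ of a Polish space is not $G_\delta$ exactly when some continuous injection defined on $2^\omega$ pulls $A$ back to the set of eventually null sequences. We are concerned with the versions of this theorem in a product of two Polish spaces.

A {\it Wadge class} consists of the continuous preimages, in zero-dimensional Polish spaces, of a fixed Borel subset of $\omega^\omega$. The class of complements of members of $\Gamma$ is $\check\Gamma$, and $\Gamma$ is {\it self-dual} if $\Gamma=\check\Gamma$. For an increasing sequence $(O_\theta)_{\theta<\eta}$, let $D((O_\theta)_{\theta<\eta})$ be the set of $x\in\bigcup_\theta O_\theta$ such that $\eta$ and the least $\theta$ with $x\in O_\theta$ have different parities. When $1\le\eta,\xi<\omega_1$ and the $O_\theta$ range over $\Sg\xi$, these sets form a non self-dual Wadge class $D_\eta(\Sg\xi)$.

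{\it Throughout, $\Gamma$ is either a Wadge class containing the clopen sets, or a class $\Dg\xi$.} The only Wadge classes left out are $\{\emptyset\}$ and its dual. The first notion below is due to Louveau.

\head{Definitions.} {\it (1) Let $X,Y$ be Polish spaces. A set $A\subseteq X\times Y$ is $\pot(\Gamma)$ if it is in $\Gamma$ for the product of some finer zero-dimensional Polish topologies on $X$ and $Y$.

(2) A {\rm pair} $(A_0,A_1)$ consists of two disjoint analytic subsets of a product of two Polish spaces. It is {\rm $\Gamma$-complex} if no $\pot(\Gamma)$ set contains $A_0$ and misses $A_1$. We identify a Borel set $A$ with $(A,\neg A)$.

(3) A {\rm morphism} from $(S_0,S_1)$ into $(A_0,A_1)$ is a couple $(f,g)$ of Borel maps with $S_i\subseteq(f\times g)^{-1}(A_i)$ for $i\in2$. It is continuous, or injective, if $f$ and $g$ both are.}\bigskip

A pair receiving a morphism from a $\Gamma$-complex pair is $\Gamma$-complex. A {\it test} is a $\Gamma$-complex pair used to certify this. In [Le1], Lecomte showed that for $\Gamma=D_\eta(\Sg1)$ or its dual, a single test has a continuous morphism into every non-$\pot(\Gamma)$ set that is $\pot(\Sg3)$ and $\pot(\Pg3)$. He later removed this hypothesis, and obtained a single test for every $\Gamma$ and all pairs ([Le4], [Le5]).

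Two features of Hurewicz's theorem are missing from these results: the maps are not one-to-one, and they are not reductions on the whole product. The following was known about injectivity (see the introduction of [Le-Za]).\medskip

\noindent - It can be achieved for $\Sg\xi$ and $\Pg\xi$ if $\xi\ge3$ (Debs). There is also an injectivity result for the non self-dual Wadge classes of level at least three, in the sense of [Lo-SR] (see [Le5]).\smallskip

\noindent - One test is not enough for $\Dg1$, nor for $\Sg\xi$ and $\Pg\xi$ if $\xi\le2$ ([Le1], [Le2], [Le5]).\smallskip

\noindent - For several small classes, including $D_\eta(\Sg1)$ and $D_n(\Sg2)$ with $n$ finite, it can be achieved if the target is assumed to be acyclic ([Le-Za]).\medskip

We solve the problem for all classes, with no hypothesis on the target, and we compute the number of tests needed.

\head{Definition.} {\it The class $\Gamma$ is {\rm stable} if it is $\Dg\xi$ with $\xi\ge3$, or if it is a non self-dual Wadge class such that $C\triangle N\in\Gamma$ whenever $C\subseteq2^\omega$ is in $\Gamma$ and $N\subseteq2^\omega$ is countable.}

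\head{Theorem.} {\it (1) If $\Gamma$ is stable, there are disjoint Borel sets $S_0,S_1\subseteq2^\omega\times2^\omega$ such that, for every pair $(A_0,A_1)$, the following are equivalent:\smallskip

(a) The pair $(A_0,A_1)$ is $\Gamma$-complex.\smallskip

(b) There is an injective continuous morphism from $(S_0,S_1)$ into $(A_0,A_1)$.\medskip

\noindent(2) If $\Gamma$ is not stable, then $2^{\aleph_0}$ is the least cardinality of a family of $\Gamma$-complex pairs such that each $\Gamma$-complex pair receives an injective morphism from a member of the family.}\bigskip

This follows from Theorems \ref{pos} and \ref{neg}. For a Wadge class and a Borel set $A$, condition (b) takes the form used in [Le1], namely $\overline{S_0}\cap(f\times g)^{-1}(A)=S_0$. Part (2) holds for Borel morphisms and for continuous ones, and even if we only ask that $g$ be countable-to-one. It also holds if we only want to recognize Borel sets, except when $\Gamma=\Dg1$, where the number of tests drops to two. In the difference hierarchies, the dividing line falls inside the second level:

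\head{Corollary.} {\it The class $D_\eta(\Sg\xi)$, or its dual, has an injective test if $\xi\ge3$, or if $\xi=2$ and $\eta$ is infinite. Otherwise it requires $2^{\aleph_0}$ tests.}\bigskip

The proof of (2) rests on a result about graphs. Kechris, Solecki and Todor\v cevi\'c conjectured in [K-S-T] that the homomorphism in their $\mathbb G_0$-dichotomy can be made injective, and this was refuted in [Le3]. Kechris and Marks then asked whether the analytic graphs of uncountable Borel chromatic number have a basis of cardinality less than $2^{\aleph_0}$ for injective Borel homomorphisms ([K-Ma], Problem 3.39, as quoted in [Le-Ze]). Lecomte and Zelen\'y proved in [Le-Ze] that there is no finite basis. We answer the question.

\head{Theorem.} {\it There are $2^{\aleph_0}$ $F_\sigma$ graphs of uncountable Borel chromatic number such that any analytic graph with injective Borel homomorphisms into two of them has countable Borel chromatic number.}\bigskip

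The last section deals with reductions on the whole product. It was known that $2^{\aleph_0}$ tests are then needed for $\Pg1$ ([Le3]), and that one is not enough for $\Pg\xi$ (Debs, see [Le4] and [Le6]). We show that $2^{\aleph_0}$ are needed for every $\Gamma$ containing $D_2(\Sg1)$ or its dual.

Besides classical facts, the only result that we use without proof is the non-injective dichotomy of [Le5], stated as Theorem \ref{lec}.

\section{An injective test for the stable classes.}

\noindent{\bf (A) Some properties of Wadge classes.}\bigskip

We use Wadge's lemma (if $\Lambda\not\subseteq\Gamma$ are Wadge classes, then $\Gamma\subseteq\check\Lambda$) and the well-foundedness of the Wadge order ([K], 21.E). Membership in $\Gamma$ can be checked on the pieces of a countable clopen partition. The next two lemmas are known: see [Lo-SR] for the first, and [A-H-N], [C-M-M] for the second in the non self-dual case. We include short proofs.

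\begin{lem}\label{ext} Let $\Gamma$ be a non self-dual Wadge class, $G$ a $G_\delta$ subset of $2^\omega$, and $B\in\Gamma(G)$. Then $B=B'\cap G$ for some $B'\in\Gamma(2^\omega)$. In particular, $2^\omega$ has a $\Gamma$-complete subset.\end{lem}

\begin{pf} Let $P\subseteq\omega^\omega$ be $\Gamma$-complete. Players I and II alternately play the digits of $x\in\omega^\omega$ and $z\in2^\omega$. Player II wins if $z\in G$ and $(z\in B\Leftrightarrow x\notin P)$. A winning strategy for II would give $\neg P\in\Gamma$. By Borel determinacy I has one, which defines a continuous map $\theta:2^\omega\to\omega^\omega$, and $B':=\theta^{-1}(P)$ is suitable. For the last assertion, take $G$ homeomorphic to $\omega^\omega$.\end{pf}

\begin{lem}\label{abs} Let $\Gamma$ be a Wadge class containing $D_n(\Sg1)$ for all finite $n$. Then $\Gamma$ is closed under intersections with closed sets and unions with open sets. In particular, if $F$ is closed in a zero-dimensional Polish space $W$, then $\Gamma(F)\subseteq\Gamma(W)$.\end{lem}

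\begin{pf} A non-empty closed subset of $W$ is a retract of $W$, so the last assertion follows from the first. By duality it is enough to treat intersections, and we argue by induction on $\Gamma$. Let $P\subseteq\omega^\omega$ be $\Gamma$-complete, $h:W\to\omega^\omega$ continuous, $A:=h^{-1}(P)$, and $F\subseteq W$ closed. Let $K$ be the closed set of $\alpha$ such that $P\cap N_s$ is a $\Gamma$-complete subset of $N_s$ for all $s\subseteq\alpha$. Put $F':=F\cap h^{-1}(K)$.

\bul Each point outside $F'$ has a clopen neighborhood $V$, disjoint from $F'$, with $A\cap F\cap V\in\Gamma(V)$. This is clear outside $F$. Otherwise we can ensure that $h[V]\subseteq N_s$, where the subset $P\cap N_s$ of $N_s$ generates a Wadge class $\Lambda\subsetneq\Gamma$. If $\Lambda$ contains all the $D_n(\Sg1)$, the induction hypothesis applies. If not, Wadge's lemma shows that $A\cap F\cap V$ is a finite Boolean combination of open sets, so it is in $\Gamma$.

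\bul Partition $W\setminus F'$ into such sets $V_i$. We are done if $F'=\emptyset$. Otherwise let $r:W\to F'$ be a retraction. For $s\in\omega^i$, put $V_{i,s}:=V_i\cap(h\circ r)^{-1}(N_s)$. If $V_{i,s}\ne\emptyset$, then $N_s$ meets $K$, so there is a continuous $h':V_{i,s}\to N_s$ reducing $A\cap F\cap V_{i,s}$ to $P$. Put $h':=h$ on $F'$. Then $h'^{-1}(P)=A\cap F$. Moreover $h'$ is continuous, being the uniform limit of the continuous maps equal to $h'$ on $V_0\cup\dots\cup V_i$ and to $h\circ r$ elsewhere.\end{pf}

\head{(B) The tree and its words.}\bigskip

The following tree and Lemma \ref{sec} are variants of the frames and of Lemma 2.4 in [Le5].

\head{Notation.} Let $T_0:=\{(\emptyset,\emptyset)\}$. Given $T_l\subseteq2^l\times2^l$, choose $(s_l,t_l)\in T_l$ and put
$$T_{l+1}:=\{(si,ti)\mid(s,t)\in T_l,\ i\in2\}\cup\{(s_l0,t_l1)\}.$$
Let $T:=\bigcup_lT_l$. As $(sw,tw)\in T$ whenever $(s,t)\in T$, the choices can be made so that
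$$\forall(s,t)\in T\ \ \forall\varepsilon\in2\ \ \exists l\equiv\varepsilon\ (\mathrm{mod}\ 2)\ \ \exists w\quad(s_l,t_l)=(sw,tw).\eqno(*)$$
We view $T_l$ as the edge set of a bipartite graph on a left and a right copy of $2^l$. This graph is connected and acyclic, since $T_{l+1}$ consists of two copies of $T_l$ joined by one edge.

\bul Let $E\subseteq2^\omega\times2^\omega$ be the compact set of branches of $T$. It contains the diagonal $\Delta$, and $E_{s,t}:=\{(s\gamma,t\gamma)\mid\gamma\in2^\omega\}$ for each $(s,t)\in T$.

\bul If $(\alpha,\beta)\in T\cup E$, let $l_0<l_1<\dots$ be the places where $\alpha$ and $\beta$ differ. The {\it word} of $(\alpha,\beta)$ is $\varphi(\alpha,\beta):=(l_k\bmod2)_k\in2^{\le\omega}$. The map $\varphi$ is continuous on the $G_\delta$ set $\varphi^{-1}(2^\omega)$.\bigskip

The levels of $T$ are finite and acyclic, so $T$ has ``suitable levels'' in the sense of [Le5]. Theorem 1.8 of that paper therefore gives the following.

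\begin{thm}\label{lec} {\rm(Lecomte)} Let $S_0,S_1\subseteq E$ form a $\Gamma$-complex pair in $2^\omega\times2^\omega$. Assume either that $\Gamma$ is a non self-dual Wadge class, $S_0\in\check\Gamma(E)$ and $S_1=E\setminus S_0$, or that $\Gamma=\Dg\xi$ and $S_0,S_1\in\Sg\xi(E)$. Then $(S_0,S_1)$ has a continuous morphism into every $\Gamma$-complex pair.\end{thm}

\begin{lem}\label{sec} Let $(s,t)\in T$, let $K\subseteq N_{\varphi(s,t)}$ be closed and non-empty, and let $W$ be a $G_\delta$ subset of $E$. Assume that $W\cap E_{s',t'}$ is dense in $E_{s',t'}$ whenever $(s',t')\in T$ and $N_{\varphi(s',t')}$ meets $K$. Then there is a continuous $h:K\to W\cap(N_s\times N_t)$ with $\varphi\circ h=\mathrm{Id}_K$.\end{lem}

\begin{pf} Write $W=\bigcap_nO_n$, with $(O_n)$ decreasing and open in $E$. For each finite $r\supseteq\varphi(s,t)$ with $N_r\cap K\ne\emptyset$, we define $e_r\in T$ with word $r$, starting from $(s,t)$. If $e_r=(s',t')$, then $W$ meets $E_{s',t'}$, which gives $w$ with $E\cap(N_{s'w}\times N_{t'w})\subseteq O_{|r|}$. By $(*)$, extend $(s'w,t'w)$ to $(s_l,t_l)$ with $l\equiv\varepsilon$, adding no difference, and put $e_{r\varepsilon}:=(s_l0,t_l1)$. We let $h(x)$ be the limit of the $e_{x|n}$.\end{pf}

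The hypothesis on $W$ always holds for $W=E\cap G^2$, if $G$ is a dense $G_\delta$ subset of $2^\omega$.

\begin{cor}\label{cx} (1) Let $P_0,P_1\subseteq2^\omega$ be such that $P_0$ is not separable from $P_1$ by a set in $\Gamma$. Then any pair $(S_0,S_1)$ in $2^\omega\times2^\omega$ with $\varphi^{-1}(P_i)\subseteq S_i$ is $\Gamma$-complex.\smallskip

\noindent(2) The pair $(E\setminus\Delta,\Delta)$ has a continuous morphism into every $\Pg1$-complex pair.\end{cor}

\begin{pf} Two finer Polish topologies on $2^\omega$ agree with the usual one on some dense $G_\delta$ set $G$. For (1), pull a separating set back by the map $h:2^\omega\to E\cap G^2$ of Lemma \ref{sec}. The same lemma shows that $(E\setminus\Delta)\cap G^2$ meets every $N_s^2$, so its closure contains $\Delta$. Thus $(E\setminus\Delta,\Delta)$ is $\Pg1$-complex, and Theorem \ref{lec} gives (2).\end{pf}

\head{(C) The existence of injective tests.}\bigskip

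To obtain injectivity, we place the points of $E$ with a finite word alternately in $S_0$ and $S_1$, so that a morphism has to distinguish them. In dimension one, this idea is due to Harrington ([St], Lemma 3).

\begin{lem}\label{inj} Let $\psi:E\to2^\omega$ be continuous. There are $n_0<n_1<\dots$ with the following property. Let $f,g$ be continuous maps from $2^\omega$ into Polish spaces, such that $(f\times g)(e)\ne(f\times g)(e')$ whenever $e,e'\in E$ have finite words whose lengths have different parities. Then there are continuous $u,v:2^\omega\to2^\omega$ such that\smallskip

\noindent(a) $f\circ u$ and $g\circ v$ are injective,\smallskip

\noindent(b) if $e\in E$, then $(u\times v)(e)\in E$, its word $x$ is infinite, and $(x(n_k))_k=\psi(e)$.\end{lem}

\begin{pf} Choose $m_0<m_1<\dots$ such that $\psi(\alpha,\beta)(k)$ depends only on $(\alpha|m_k,\beta|m_k)$. Put $n_{-1}:=-1$ and $n_k:=n_{k-1}+1+4^{m_k}$.

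A {\it placement} of $T_m$ is a couple of maps $u,v:2^m\to2^L$, for some $L$, such that $(u(s),v(t))\in T$ for each edge $(s,t)\in T_m$. The word of this edge is then $\varphi(u(s),v(t))$. We extend placements in two ways.\medskip

\noindent(I) Append the same sequence to all the values. No word changes.\smallskip

\noindent(II) Given an edge $(s,t)$ and $\varepsilon\in2$, choose $l\equiv\varepsilon$ and $w$ with $(u(s)w,v(t)w)=(s_l,t_l)$. Removing the edge cuts $T_m$ into two components. Append $w0$ to the values on the component of the left vertex $s$, and $w1$ to the others. The word of $(s,t)$ gains the letter $\varepsilon$, and no other word changes.

\bul Let $t\ne t'$ be right vertices. We claim that we can obtain $g[N_{v(t)}]\cap g[N_{v(t')}]=\emptyset$ using (II) at most once. If $g(v(t)\gamma)\ne g(v(t')\gamma)$ for some $\gamma$, apply (I) with a long initial segment of $\gamma$. Otherwise apply (II) to the first edge $(s,t)$ of the path from $t$ to $t'$. The new values at $t$ and $t'$ are $v(t)w1$ and $v(t')w0$. For any $\gamma$, the points
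$$(u(s)w0\gamma,\,v(t)w1\gamma)\quad\mbox{and}\quad(u(s)w0\gamma,\,v(t)w0\gamma)$$
are in $E$ and have the same first coordinate. Their words are finite, with lengths differing by one. Thus $g(v(t)w1\gamma)\ne g(v(t)w0\gamma)=g(v(t')w0\gamma)$, and we are back in the first case.

The same holds for $f$ and left vertices $s\ne s'$. Here $(s,t)$ is the first edge from $s$ to $s'$, the new values are $u(s)w0$ and $u(s')w1$, and we compare $(u(s)w0\gamma,v(t)w1\gamma)$ with $(u(s)w1\gamma,v(t)w1\gamma)$.

\bul We construct placements $(u_k,v_k)$ of $T_{m_k}$ in which all words have length $n_k+1$. Start from $s\mapsto u_{k-1}(s|m_{k-1})$ and $t\mapsto v_{k-1}(t|m_{k-1})$, or from the maps with value $\emptyset$ if $k=0$. Apply the claim to each set of two vertices on the same side. There are fewer than $4^{m_k}$ such sets, so all words now have length at most $n_k$. Use (II) to bring each length to $n_k$, and once more to give each edge, as its last letter, the value of $\psi(\cdot)(k)$ that it determines.

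Put $u(\alpha):=\bigcup_ku_k(\alpha|m_k)$ and $v(\beta):=\bigcup_kv_k(\beta|m_k)$. These maps are continuous and satisfy (b). The disjointness given by the claim persists under extensions, which gives (a).\end{pf}

\begin{thm}\label{pos} Let $\Gamma$ be stable. There is a $\Gamma$-complex pair $(S_0,S_1)$ of Borel subsets of $2^\omega\times2^\omega$ having an injective continuous morphism into every $\Gamma$-complex pair. If $\Gamma$ is a Wadge class, then $S_1=\overline{S_0}\setminus S_0$.\end{thm}

\begin{pf} If $\Gamma$ is a Wadge class, let $P_0\subseteq2^\omega$ be $\check\Gamma$-complete and $P_1:=\neg P_0$. If $\Gamma=\Dg\xi$, apply the reduction property to a universal couple of $\Sg\xi$ sets. This gives disjoint $P_0,P_1\in\Sg\xi(2^\omega)$ of which any two disjoint $\Sg\xi$ sets are the preimages under one continuous map (see [K], 22.C). In both cases $P_0$ is not separable from $P_1$ by a set in $\Gamma$. Put
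$$S_i:=\varphi^{-1}(P_i)\cup\{e\in E\mid\varphi(e)\mbox{ is finite and }|\varphi(e)|\equiv i\ (\mathrm{mod}\ 2)\}.$$

\bul Theorem \ref{lec} applies to $(S_0,S_1)$. Indeed, this pair is $\Gamma$-complex by Corollary \ref{cx}. If $\Gamma=\Dg\xi$, both sets are $\Sg\xi$ since $\xi\ge3$. If $\Gamma$ is a Wadge class, then $S_1=E\setminus S_0$, and $S_0$ is dense in $E$ by $(*)$. The word of $(\alpha,\beta)$ depends only on the sum $\alpha+\beta$ modulo $2$, so that $S_0=\{(\alpha,\beta)\in E\mid\alpha+\beta\in P^*\}$ for a set $P^*\subseteq2^\omega$ whose trace on the co-countable set of sequences with infinitely many $1$'s is a continuous preimage of $P_0$. By Lemma \ref{ext}, $P^*$ differs from a $\check\Gamma$ set by a countable set. By stability $P^*\in\check\Gamma$, and $S_0\in\check\Gamma(E)$.

\bul There is therefore a continuous $\psi:E\to2^\omega$ with $S_i=\psi^{-1}(P_i)$. Let $(n_k)$ be given by Lemma \ref{inj}, put $P'_i:=\{x\mid(x(n_k))_k\in P_i\}$, and define $S'_i$ from $P'_i$ as above. The couples $(P_0,P_1)$ and $(P'_0,P'_1)$ are continuous preimages of each other, so Theorem \ref{lec} also applies to $(S'_0,S'_1)$.

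Let $(f,g)$ be a continuous morphism from $(S'_0,S'_1)$ into a given $\Gamma$-complex pair $(A_0,A_1)$. As $A_0\cap A_1=\emptyset$, Lemma \ref{inj} provides $u$ and $v$. By (b), $(u,v)$ is a morphism from $(S_0,S_1)$ into $(S'_0,S'_1)$. So $(f\circ u,g\circ v)$ is as required.\end{pf}

\section{A family of incompatible graphs.}

The counterexample to injectivity in [Le1] uses maps that forget coordinates and satisfy $h_p\circ h_n=h_p$ for $p<n$. The examples of [Le3] and [Le-Ze] are in the same spirit. In ours, $y$ and $h_n(y)$ merge only after a delay, and the delay depends on the first map applied. We will see that arbitrarily large delays can be read off any subgraph of uncountable Borel chromatic number.

\head{Notation.} Fix a family $\cal A$ of $2^{\aleph_0}$ infinite sets of odd integers $\ge3$, with pairwise finite intersections. We enumerate $a\in\cal A$ as $a(0)<a(1)<\dots$ Given maps $h_n$ and $p=(p_1,\dots,p_k)$, we write $h_p:=h_{p_k}\circ\dots\circ h_{p_1}$.

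\bul Let $I:=\omega^2$, ordered in type $\omega$ by a bijection $\langle\cdot,\cdot\rangle:I\to\omega$ with $\langle0,0\rangle=0$. We put $\YY:=2^I$.

\begin{defi} Let $a\in\cal A$. We call $(Y,(h_n))$ an {\rm $a$-situation} if $Y$ is a dense $G_\delta$ subset of $\YY$, the $h_n:\YY\to\YY$ are continuous, and for each $y\in Y$,\smallskip

\noindent(a) the points $y,h_0(y),h_1(y),\dots$ are pairwise distinct,\smallskip

\noindent(b) if $k\ge1$ and $p_1\le p_i<n$ for $1\le i\le k$, then $h_p(h_n(y))=h_p(y)\Leftrightarrow k\ge a(p_1)$.\end{defi}

For $a\in\cal A$, we define injections $j_n:I\to I$ by
$$j_n(m,t):=\begin{cases}(m,t)&\mbox{if }m<n,\\(m,t+1)&\mbox{if }m>n\mbox{ and }t+1<a(n),\\(n,\langle m,t\rangle)&\mbox{otherwise,}\end{cases}$$
and continuous open maps $h^a_n:\YY\to\YY$ by $h^a_n(y):=y\circ j_n$.

\begin{lem}\label{sit} There is $Y^0_a$ such that $(Y^0_a,(h^a_n))$ is an $a$-situation.\end{lem}

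\begin{pf} If two injections $j,j':I\to I$ differ at infinitely many points, then $\{y\mid y\circ j\ne y\circ j'\}$ is dense open. Let $Y^0_a$ be the intersection of these sets, where $j,j'$ range over the finite compositions of the $j_n$, including the identity.

The map $j_n$ moves every $(m,t)$ with $m>n$. If $n<n'$, then $j_n$ and $j_{n'}$ differ at $(n',t)$ for all $t\ge a(n)$. This gives (a).

For (b), put $j:=j_{p_1}\circ\dots\circ j_{p_k}$, so that $h^a_p(y)=y\circ j$ and $h^a_p(h^a_n(y))=y\circ j_n\circ j$. If the first coordinate of $j(m,t)$ is at least $n$, then the second clause of the definition was used at each of the $k$ steps. In this case $j(m,t)=(m,t+k)$ and $t+k<a(p_1)$. So if $k\ge a(p_1)$, the range of $j$ lies in $n\times\omega$, and $j_n\circ j=j$. If $k<a(p_1)$, then $k<a(p_i)$ for all $i$, and $j(m,0)=(m,k)$ for all $m>n$. Thus $j_n\circ j$ and $j$ differ at infinitely many points.\end{pf}

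\begin{lem}\label{key} Let $a\ne b$ be in $\cal A$, and let $V$ be a standard Borel space. For $c\in\{a,b\}$, let $(Y_c,(h^c_n))$ be any $c$-situation and $g_c:V\to Y_c$ a Borel injection. Write $y\to^c_ny'$ if $g_c(y')=h^c_n(g_c(y))$. Then the following relations have Borel countable colorings:
$$\begin{array}{l}J^+:=\{(y,y')\mid\exists n,n'\ \ y\to^a_ny'\mbox{ and }y\to^b_{n'}y'\},\\[2pt]J^-:=\{(y,y')\mid\exists n,n'\ \ y\to^a_ny'\mbox{ and }y'\to^b_{n'}y\}.\end{array}$$\end{lem}

\begin{pf} Let $J$ be one of them. It is Borel, with countable vertical sections. We call $(n,n')$ the {\it type} of the edge $(y,y')$, and $J_N$ is the set of edges with $n,n'\ge N$. A Borel set $B\subseteq V$ is {\it small} if $J\cap B^2$ has a Borel countable coloring. The small sets form a $\sigma$-ideal. Assume that $V$ is not small.

\bul A Borel set containing no edge of $J_N$ is small. Indeed, each $\to^c_n$ is the graph of a partial Borel function without fixed points. It has a Borel countable coloring: color a point of the domain by the first basic open set, in some Polish topology on $V$, that contains it and omits its image, and use one more color outside the domain. Finitely many of these relations and their inverses cover $J\setminus J_N$.

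\bul If $B$ is co-small, then so is the Borel set $B^N:=\{y\in B\mid\exists y'\in B\ (y,y')\in J_N\}$, since $B\setminus B^N$ contains no edge of $J_N$. Hence the Borel set $B_\infty$ of points starting a directed $J_N$-path of length $k$, for all $N$ and $k$, is co-small.

\bul Fix $N$ such that $a(n)\notin b$ for $n\ge N$. Each $y_0$ in the co-small set $B_\infty^N$ starts a directed $J$-path $y_0,\dots,y_k$ whose types $(p_1,q_1),\dots,(p_k,q_k)$ satisfy
$$p_i\ge p_1\ge N,\qquad q_i\ge q_1,\qquad k=\max(a(p_1),b(q_1)).$$
There are countably many such sequences of types, so for one of them the Borel set of starting points is not small. This set contains an edge $(y_0,y'_0)$ whose type $(n,n')$ has both entries above all the $p_i$ and $q_i$. Let $(y_i)$ and $(y'_i)$ be the paths of the chosen types starting at $y_0$ and $y'_0$. For $1\le i\le k$,
$$g_a(y_i)=h^a_{(p_1,\dots,p_i)}(g_a(y_0)),\qquad g_a(y'_i)=h^a_{(p_1,\dots,p_i)}\big(h^a_n(g_a(y_0))\big).$$
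As $g_a$ is injective, $y_i=y'_i\Leftrightarrow i\ge a(p_1)$.

If $J=J^+$, we get in the same way $y_i=y'_i\Leftrightarrow i\ge b(q_1)$. Thus $a(p_1)=b(q_1)$, against the choice of $N$. If $J=J^-$, then $y_{i-1}$ is determined by $y_i$ and $q_i$. So $y_k=y'_k$ implies $y_0=y'_0$, whereas $J$ is irreflexive.\end{pf}

\begin{thm}\label{graphs} For $a\in\cal A$, let $\mathbb G_a:=\{(y,y')\in(Y^0_a)^2\mid\exists n\ y'=h^a_n(y)\mbox{ or }y=h^a_n(y')\}$.\smallskip

\noindent(1) $\mathbb G_a$ is an $F_\sigma$ graph on $Y^0_a$ of uncountable Borel chromatic number.\smallskip

\noindent(2) If $a\ne b$, an analytic graph or digraph on a Polish space having injective Borel homomorphisms into $\mathbb G_a$ and $\mathbb G_b$ has countable Borel chromatic number.\smallskip

In particular, the analytic graphs (or digraphs) of uncountable Borel chromatic number have no basis of cardinality less than $2^{\aleph_0}$ for injective Borel homomorphisms.\end{thm}

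\begin{pf} (1) In a countable Borel partition of $Y^0_a$, some piece $B$ is comeager in a basic clopen set $U$ of $\YY$. For large $n$ we have $h^a_n[U]\subseteq U$. As $h^a_n$ is continuous and open, $(h^a_n)^{-1}(B)$ is comeager in $U$. So it meets $B$, and $B$ contains an edge.

(2) Apply Lemma \ref{key} to the two homomorphisms. Each edge, or its reverse, is in $J^+\cup J^-$.\end{pf}

\section{The number of injective tests for the other classes.}

\noindent{\bf (A) The examples.}\bigskip

We construct closed relations whose points carry labels in a Cantor space. An $a$-situation will be attached to each label in a countable dense set.

\head{Notation.} Let $Z:=\omega^{\le\omega}$ and $Q:=\omega^{<\omega}$. We identify $Z$ with $2^\omega$ by $z\mapsto0^{z(0)}10^{z(1)}1\dots$, completed by zeros if $z$ is finite. For $d\in Q$, the set $Z_d:=\{z\mid d\subseteq z\}$ is clopen. The sets $\{\emptyset\}\cup\bigcup_{n\ge N}Z_{(n)}$ form a neighborhood basis of $\emptyset$. Let $\XX:=\YY^\omega=2^{\omega\times I}$, with shift $\sigma$. We fix $a\in\cal A$, and write $h_n$ for $h^a_n$.

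\bul The range of $j_n$ contains the least element $(0,0)$ of $I$, and omits $(m,0)$ for $m>n$. So the increasing bijection $k_n:I\to I\setminus j_n[I]$ satisfies $k_n(i)>i$. Put $r_n(y):=y\circ k_n$. Then $(h_n,r_n):\YY\to\YY^2$ is a homeomorphism.

\bul We define $\iota_z:I\to\omega\times I$, for all $z\in Z$ at once, by induction on the argument:
$$\iota_\emptyset(i):=(0,i),\qquad\iota_{nz}(j_n(i)):=(0,i),\qquad\iota_{nz}(k_n(i)):=(c+1,i')\ \mbox{ if }\iota_z(i)=(c,i').$$
The same induction shows that $\iota_z$ is injective and that $z\mapsto\iota_z(i)$ is locally constant. At $z=\emptyset$, the latter holds because $j_n(i)=i$ for large $n$. Define $\pi_z:\XX\to\YY$ by $\pi_z(x):=x\circ\iota_z$. Each $\pi_z$ is open, $(z,x)\mapsto\pi_z(x)$ is continuous, and
$$\pi_\emptyset(x)=x_0,\qquad h_n(\pi_{nz}(x))=x_0,\qquad r_n(\pi_{nz}(x))=\pi_z(\sigma x).$$

\bul For $d\in Q$ we define $h_{d,n}:\YY\to\YY$ and $Y(d)\subseteq\YY$ by induction on $|d|$. First, $h_{\emptyset,n}:=h_n$ and $Y(\emptyset):=Y^0_a$. Then
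$$h_{md,n}:=(h_m,r_m)^{-1}\circ(\mathrm{Id}\times h_{d,n})\circ(h_m,r_m),\qquad Y(md):=r_m^{-1}(Y(d)).$$
By induction on $|d|$, $(Y(d),(h_{d,n})_n)$ is an $a$-situation, and
$$dn\subseteq z\ \Rightarrow\ h_{d,n}(\pi_z(x))=\pi_d(x).\eqno(**)$$
We put $Y_a:=\bigcap_dY(d)$, so that each $(Y_a,(h_{d,n})_n)$ is an $a$-situation.

\bul Let $F_a:=\{(x,y)\in\XX\times Y_a\mid\exists z\in Z\ \ y=\pi_z(x)\}$. This set is closed in $\XX\times Y_a$, since $Z$ is compact. The witness $z$ is unique. Indeed, given two witnesses, apply $(**)$ to their longest common initial segment $d$: two of the points $y,h_{d,0}(y),h_{d,1}(y),\dots$ would equal $\pi_d(x)$. We denote the witness by $\lambda_a(x,y)$. The map $\lambda_a:F_a\to Z$ has a closed graph, so it is continuous.

\begin{lem}\label{sel} Let $G\subseteq\XX$ and $H\subseteq Y_a$ be dense $G_\delta$ sets. There is a continuous $\theta:Z\to F_a\cap(G\times H)$ with $\lambda_a\circ\theta=\mathrm{Id}_Z$. Consequently, if $C_0,C_1\subseteq Z$ are disjoint Borel sets and $C_0$ is not separable from $C_1$ by a set in $\Gamma$, then $(\lambda_a^{-1}(C_0),\lambda_a^{-1}(C_1))$ is $\Gamma$-complex.\end{lem}

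\begin{pf} Let $O\subseteq\XX$ and $O'\subseteq\YY$ be dense open. In the Polish space of continuous maps $\chi:Z\to\XX$, consider those with $\chi(z)\in O\cap\pi_z^{-1}(O')$ for all $z$. They form an open set, by compactness. This set is also dense. Indeed, given $\chi$ and $\varepsilon>0$, choose for each $z$ a point $x_z$ of the dense open set $O\cap\pi_z^{-1}(O')$ at distance less than $\varepsilon$ from $\chi(z)$. The same point works on a neighborhood of $z$, so a finite clopen partition of $Z$ gives a locally constant map in our set, $\varepsilon$-close to $\chi$.

By Baire's theorem, some $\chi$ satisfies $\chi(z)\in G\cap\pi_z^{-1}(H)$ for all $z$. We put $\theta(z):=(\chi(z),\pi_z(\chi(z)))$. The consequence follows as in Corollary \ref{cx}.\end{pf}

\begin{lem}\label{iso} Let $a\ne b$ be in $\cal A$, and let $X,Y$ be Polish spaces. For $c\in\{a,b\}$, let $f_c:X\to\XX$ be Borel and $g_c:Y\to Y_c$ be Borel and countable-to-one. Put
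$$R:=(f_a\times g_a)^{-1}(F_a)\cap(f_b\times g_b)^{-1}(F_b),\qquad\mu_c:=\lambda_c\circ(f_c\times g_c):R\to Z.$$
There are finer zero-dimensional Polish topologies on $X$ and $Y$ for which the four maps are continuous and, for all $d,d'\in Q$, the set $R_{d,d'}:=\mu_a^{-1}(\{d\})\cap\mu_b^{-1}(\{d'\})$ is clopen in the closed set $R$.\end{lem}

\begin{pf} Superscripts indicate the dependence on $a$ or $b$. Fix $d,d'$. By the Lusin--Novikov theorem and Lemma \ref{key}, $Y$ has a countable partition into Borel sets $V$, on which $g_a$ and $g_b$ are injective, and which contain no $y,y'$ satisfying
$$g_a(y')=h^a_{d,n}(g_a(y))\quad\mbox{and}\quad g_b(y')=h^b_{d',n'}(g_b(y))$$
for some $n,n'$. Put $U_V:=\{x\mid\exists y'\in V\ (x,y')\in R_{d,d'}\}$. The witness $y'$ is unique, since $g_a(y')=\pi^a_d(f_a(x))$. So $U_V$ is Borel. We claim that
$$R_{d,d'}=\mu_a^{-1}(Z_d)\cap\mu_b^{-1}(Z_{d'})\cap\bigcup_V(U_V\times V).$$
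One inclusion is clear. Let $(x,y)\in U_V\times V$ belong to the right-hand side, and let $y'$ witness that $x\in U_V$. If $\mu_a(x,y)=d$, then $g_a(y)=g_a(y')$, so $y=y'$ and $(x,y)\in R_{d,d'}$. The same holds if $\mu_b(x,y)=d'$. Otherwise $dn\subseteq\mu_a(x,y)$ and $d'n'\subseteq\mu_b(x,y)$ for some $n,n'$, and $(**)$ gives the two forbidden equalities.

It remains to choose topologies making the four maps continuous and the countably many sets $U_V$, $V$ clopen.\end{pf}

\head{(B) The impossibility of a small family of tests.}

\begin{thm}\label{neg} Assume that $\Gamma$ is not stable. There is a family of $\Gamma$-complex pairs, indexed by $\cal A$, such that any $\Gamma$-complex pair has a morphism $(f,g)$, with $g$ countable-to-one, into at most countably many of them. If $\Gamma\ne\Dg1$, these pairs are of the form $(A_a,\neg A_a)$ with $A_a$ Borel.\end{thm}

As there are only $2^{\aleph_0}$ pairs up to homeomorphism, this gives part (2) of the main theorem.\bigskip

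\begin{pf} We may replace $\Gamma$ with $\check\Gamma$, by exchanging the two sets in each pair. If $\Gamma$ is contained in $\Pg2$ or in $\Sg2$, Wadge's lemma then puts us in Case 1 or 2 below. Otherwise $\Gamma$ is a Wadge class containing every $D_n(\Sg1)$, and we are in Case 3 or 4.

In each case we choose a Borel set $C\subseteq Z$ and put $A_a:=\lambda_a^{-1}(C)\subseteq\XX\times Y_a$. By Lemma \ref{sel}, $A_a\notin\pot(\Gamma)$ if $C\notin\Gamma$. Suppose that a pair $(S_0,S_1)$ in $X\times Y$ has morphisms $(f_a,g_a)$ and $(f_b,g_b)$ into $A_a$ and $A_b$, where $a\ne b$ and $g_a,g_b$ are countable-to-one. We then use the notation and the topologies of Lemma \ref{iso}. Note that {\it each of $\mu_a^{-1}(C)$ and $\mu_b^{-1}(C)$ contains $S_0$ and misses $S_1$}. In Cases 1 to 3 we deduce that $(S_0,S_1)$ is not $\Gamma$-complex.

\head{Case 1.} $\Pg1\subseteq\Gamma\subseteq\check D_2(\Sg1)$, or $\Gamma=\Dg1$.\medskip

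Let $C:=\{(n)\mid n\in\omega\}$, so that $\overline C=C\cup\{\emptyset\}$. If $A_a$ were $\pot(\check D_2(\Sg1))$, its trace on some product of dense $G_\delta$ sets would be the union of an open and a closed set. This trace has countable vertical sections, hence empty interior, so it would be closed. By Lemma \ref{sel}, $C$ would be closed. Thus $A_a\notin\pot(\Gamma)$.

The set $R':=\mu_a^{-1}(\overline C)\cap\mu_b^{-1}(\overline C)$ is closed, and $\mu_a$ is locally constant on it by Lemma \ref{iso}. So $M_0:=R'\cap\mu_a^{-1}(C)$ and $M_1:=R'\setminus M_0$ are closed, and $M_0$ separates $S_0$ from $S_1$.

If $\Gamma=\Dg1$, we use instead the pairs $(A_a,\lambda_a^{-1}(\{\emptyset\}))$, which are $\Gamma$-complex by Lemma \ref{sel}. Then $S_1\subseteq M_1$, and a clopen set separates $M_0$ from $M_1$.

\head{Case 2.} $D_2(\Sg1)\subseteq\Gamma\subseteq\Pg2$.\medskip

Let $C:=Q$, which is not $\Pg2$. The set $\mu_a^{-1}(C)\cap\mu_b^{-1}(C)=\bigcup_{d,d'}R_{d,d'}$ is open in the closed set $R$. So it is $D_2(\Sg1)$, and it separates $S_0$ from $S_1$.

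\head{Case 3.} $\Gamma$ is a self-dual Wadge class containing every $D_n(\Sg1)$.\medskip

By a theorem of Wadge (see [W], [vW]), $\Gamma$ has a complete set of the form $P=\{n\alpha\mid n\in\omega,\ \alpha\in P_n\}$, where each $P_n\subseteq\omega^\omega$ generates a non self-dual class. By Lemma \ref{ext}, we can choose $C\subseteq Z\setminus\{\emptyset\}$ so that each $C\cap Z_{(m)}$, as a subset of $Z_{(m)}$, is Wadge equivalent to some $P_n$, each $n$ being used infinitely often. A continuous reduction of $C$ to $P$ would send a neighborhood of $\emptyset$ into some $N_{(k)}$. Every $P_n$, and hence $P$, would then reduce to $P_k$, and $\Gamma$ would not be self-dual. So $C\notin\Gamma$.

Each $e\in R$ has a clopen neighborhood in $R$ on which $\mu_a^{-1}(C)$ or $\mu_b^{-1}(C)$ is in $\Gamma$. This is clear if $\mu_a(e)\ne\emptyset$ or $\mu_b(e)\ne\emptyset$, and otherwise $R_{\emptyset,\emptyset}$ is suitable. Gluing along a clopen partition of $R$, we get a set in $\Gamma(R)$ separating $S_0$ from $S_1$. It is in $\Gamma(X\times Y)$ by Lemma \ref{abs}.

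\head{Case 4.} $\Gamma$ is a non self-dual Wadge class containing every $D_n(\Sg1)$.\medskip

Any countable dense subset of $2^\omega$ is sent onto $Q$ by some homeomorphism onto $Z$. As $\Gamma$ is not stable, there are thus $C\notin\Gamma(Z)$ and $C'\in\Gamma(Z)$ with $C\triangle C'\subseteq Q$. Assume that a $\Gamma$-complex pair $(S_0,S_1)$ has morphisms $(f_a,g_a)$ into $A_a$, with $g_a$ countable-to-one, for uncountably many $a$.

\bul Let $P\subseteq2^\omega$ be $\check\Gamma$-complete. Let $K$ be the closed set of points having no neighborhood in which $P$ is relatively closed. Then $P=\big((P\cap K)\cup\neg K\big)\cap\overline P$. As $P\notin\Gamma$, Lemma \ref{abs} shows that $K\ne\emptyset$ and $P\cap K\notin\Gamma(K)$.

Lemma \ref{ext} gives $S\in\check\Gamma(E)$ with $S\cap\varphi^{-1}(2^\omega)=\varphi^{-1}(P)$. By Corollary \ref{cx} and Theorem \ref{lec}, there is a morphism $(u,v)$ from $(S,E\setminus S)$ into $(S_0,S_1)$. Put $\nu_a:=(f_a\circ u)\times(g_a\circ v)$, so that $S=E\cap\nu_a^{-1}(A_a)$. Choose a dense $G_\delta$ set $G_a\subseteq2^\omega$ such that $\nu_a$ is continuous on $G_a^2$. For $d\in Q$, the set
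$$M_{a,d}:=E\cap G_a^2\cap\nu_a^{-1}\big(\lambda_a^{-1}(\{d\})\big)$$
is closed in $E\cap G_a^2$.

\bul For each of our $a$, there are $d\in Q$ and $(s,t)\in T$ such that $N_{\varphi(s,t)}$ meets $K$ and $M_{a,d}$ is comeager in $E_{s,t}$. Suppose not. The sets $E_{sw,tw}$ form a basis of $E_{s,t}$, and $\varphi(sw,tw)=\varphi(s,t)$. So each $M_{a,d}$ is meager in $E_{s,t}$ whenever $N_{\varphi(s,t)}$ meets $K$. Lemma \ref{sec} therefore applies to $W:=(E\cap G_a^2)\setminus\bigcup_dM_{a,d}$, and gives $h:K\to W$. The continuous map $\nu_a\circ h$ avoids $\lambda_a^{-1}(Q)$, whence
$$P\cap K=(\nu_a\circ h)^{-1}(\lambda_a^{-1}(C))=(\nu_a\circ h)^{-1}(\lambda_a^{-1}(C')).$$
But $\lambda_a^{-1}(C')\in\Gamma(\XX\times Y_a)$ by Lemma \ref{abs}. So $P\cap K\in\Gamma(K)$, a contradiction.

\bul As $T$ is countable, two indices $a\ne b$ give the same $(s,t)$, with labels $d$ and $d'$ respectively. Equip $X$ and $Y$ with the topologies of Lemma \ref{iso}. The maps $u,v$ remain Borel, so they are continuous on a dense $G_\delta$ set $G$. Pick $(s\gamma,t\gamma)\in M_{a,d}\cap M_{b,d'}\cap G^2$. Its image under $u\times v$ is in $R_{d,d'}$. So there is a finite $w\subseteq\gamma$ such that the image of $O:=E\cap G^2\cap(N_{sw}\times N_{tw})$ misses the closed set $R\setminus R_{d,d'}$.

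Now $S=E\cap(u\times v)^{-1}(\mu_a^{-1}(C))$. Hence $S\cap O$ is $O\cap(u\times v)^{-1}(R_{d,d'})$ if $d\in C$, and is empty otherwise. In both cases it is closed in $O$. Lemma \ref{sec} gives a continuous $h:N_{\varphi(s,t)}\to O$ with $h^{-1}(S)=P\cap N_{\varphi(s,t)}$. So $P$ is relatively closed in $N_{\varphi(s,t)}$, although this set meets $K$. This contradiction ends the proof.\end{pf}

\noindent{\bf Remark.} The non-trivial classes studied in [Le1] fall, up to duality, under Cases 1 and 2. There the sets $A_a$ are $F_\sigma$ with countable vertical sections, and no test serves for two of them. So $2^{\aleph_0}$ injective tests are needed even under the hypothesis of [Le1].

\head{(C) Some particular classes.}

\begin{cor} The class $D_\eta(\Sg\xi)$, or its dual, is stable exactly when $\xi\ge3$, or $\xi=2$ and $\eta\ge\omega$.\end{cor}

\begin{pf} Let $C'$ agree with $D((O_\theta)_{\theta<\eta})$ outside a countable set $N$.

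If $\xi\ge3$, fix $\theta_0<\eta$ of parity different from that of $\eta$. Then $C'$ is the difference of the $\Sg\xi$ sets obtained from the $O_\theta$ by removing $N$, and adding back $N\cap C'$ when $\theta\ge\theta_0$.

If $\xi=2$ and $\eta\ge\omega$, let $O'_0$ be $N\cap C'$ if $\eta$ is odd, and $N\setminus C'$ if $\eta$ is even. Put $O'_1:=N$ and $O'_{2+\theta}:=O_\theta\cup N$. As $2+\eta=\eta$, we get $C'=D((O'_\theta)_{\theta<\eta})$.

If $\xi=1$, stability fails because a countable dense subset of $2^\omega$ is not $\Dg2$.

Finally, let $\xi=2$ and $\eta=n$ be finite. For $\theta\le n$, let $O_\theta$ be the $\Sg2$ set of points of $(2^\omega)^{n+1}$ having at most $\theta$ coordinates that are not eventually null. Given $\Sg2$ sets $U_0\subseteq\dots\subseteq U_n$, reduce each $U_i$ to the set of eventually null sequences by a continuous map $f_i$. Then $U_\theta=(f_0,\dots,f_n)^{-1}(O_\theta)$. So $D((O_\theta)_{\theta<n+1})$ is $D_{n+1}(\Sg2)$-complete, and is not in $D_n(\Sg2)$. But it agrees with $D((O_{\theta+1})_{\theta<n})$ outside the countable set $O_0$.\end{pf}

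\noindent{\bf Remark.} Both behaviors occur at arbitrarily high ranks among the non self-dual classes, and stability does not require a high level. Fix $\xi\ge3$, and let $A$, $B$ range over $\Pg\xi$, $\Sg\xi$. The two classes below have universal sets, so they are non self-dual Wadge classes.\smallskip

\noindent - The sets $(A\cap U)\cup(B\setminus U)$, with $U$ open, form a stable class. It is not even closed under gluing along $\Dg2$ partitions, since it would then contain its dual.\smallskip

\noindent - The sets $(A\cap U)\cup(B\cap V)$, with $U,V$ disjoint and open, form a class that is not stable. Indeed, let $C\subseteq Z\setminus\{\emptyset\}$ be $\Sg\xi$-complete in each $Z_{(2n)}$ and $\Pg\xi$-complete in each $Z_{(2n+1)}$. Then $C$ is in the class and $C\cup\{\emptyset\}$ is not.\bigskip

The exception in the last sentence of Theorem \ref{neg} is a real one. Let $L$ be the strict lexicographic order on $2^\omega$.

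\begin{prop} A Borel set $A$ is not $\pot(\Dg1)$ exactly when it receives an injective continuous morphism from $(\Delta,L)$ or from $(L,\Delta)$. No single pair can replace these two.\end{prop}

\begin{pf} Both pairs are $\Dg1$-complex, since $\Delta\subseteq\overline{L\cap G^2}$ for each dense $G_\delta$ set $G$. Any morphism from one of them is injective, as it distinguishes $(\alpha,\beta)\in L$ from $(\alpha,\alpha)$ and $(\beta,\beta)$.

Let $A\notin\pot(\Dg1)$. Exchanging $A$ and $\neg A$ if necessary, we may assume that $\neg A\notin\pot(\Pg1)$. Corollary \ref{cx} gives continuous $u,v$ such that $M:=(u\times v)^{-1}(A)$ satisfies $M\cap E=\Delta$.

Assume first that $M$ is comeager in some $N_s^2$, and choose $l$ with $s\subseteq s_l=t_l$. The set $\{(\gamma,\delta)\mid(s_l0\gamma,s_l1\delta)\in M\}$ is comeager and misses $\Delta$. By Mycielski's theorem ([K], 19.1), it contains all couples of distinct points of some Cantor set. This gives a continuous morphism from $(L,\Delta)$.

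Otherwise, the largest open set $O$ in which $M$ is meager meets each $N_s^2$. Choose decreasing dense open subsets $O_n$ of $O$ whose intersection misses $M$. We build a Cantor scheme $(U_r)$ of non-empty clopen sets with vanishing diameters. At each level, first choose $U_{r0}\times U_{r1}\subseteq O\cap U_r^2$. Then shrink these sets so that $U_r\times U_{r'}\subseteq O_{|r|}$ whenever $r<_{\rm lex}r'$ have the same length. The associated map gives a continuous morphism from $(\Delta,L)$.

Finally, let $(S_0,S_1)$ have injective morphisms into both $(\Delta,\neg\Delta)$ and $(\neg\Delta,\Delta)$. Let $M_0\supseteq S_0$ and $M_1\supseteq S_1$ be the two preimages of $\Delta$. Then $M_0\setminus M_1\supseteq S_0$ and $M_1\setminus M_0\supseteq S_1$ are disjoint graphs of partial Borel functions. They are $\pot(\Pg1)$, hence separable by a $\pot(\Dg1)$ set. So $(S_0,S_1)$ is not $\Dg1$-complex.\end{pf}

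\section{Reductions on the whole product.}

The idea of a varying delay also applies to the second missing feature of Hurewicz's theorem. No injectivity is assumed here.

\begin{thm} For each $\Gamma$, there are non-$\pot(\Gamma)$ Borel sets $B_a\subseteq2^\omega\times2^\omega$, for $a\in\cal A$, with the following property. If $a\ne b$, $X,Y$ are Polish spaces, and
$$B=(f_a\times g_a)^{-1}(B_a)=(f_b\times g_b)^{-1}(B_b)\subseteq X\times Y$$
with Borel maps, then $B$ is $\pot(D_2(\Sg1))$. So if $\Gamma$ contains $D_2(\Sg1)$ or its dual, then $2^{\aleph_0}$ tests are needed to recognize the non-$\pot(\Gamma)$ Borel sets by reductions on the whole product.\end{thm}

\begin{pf} Corollary \ref{cx} gives a Borel set $S\subseteq E$ such that $(S,E\setminus S)$ is $\Gamma$-complex. View $E$ as a bipartite graph on two copies of $2^\omega$. It is acyclic, since the $T_l$ are. Let $\rho(\alpha,\beta)\le\infty$ be the distance from the left vertex $\alpha$ to the right vertex $\beta$. By compactness, each set $\{\rho\le k\}$ is closed. For $e\notin E$, let $n(e)$ be the least $n$ with $e|n\notin T$. This is a locally constant function of $e$. We put
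$$B_a:=S\cup\{e\notin E\mid\rho(e)\le a(n(e))\}.$$
Then $B_a\notin\pot(\Gamma)$, and $B_a\cup E$ is closed.

\bul Given $B$, refine the topologies so that the four maps are continuous. Put $R:=(f_a\times g_a)^{-1}(E)\cap(f_b\times g_b)^{-1}(E)$. Then $R$ is closed, and so is $B\cup R$, which is the intersection of the preimages of $B_a\cup E$ and $B_b\cup E$. If a $\pot(\Pg1)$ set $F$ separates $R\setminus B$ from $R\cap B$, then $B=(B\cup R)\setminus(R\cap F)$ and we are done.

\bul Otherwise, Corollary \ref{cx} gives a continuous morphism $(u,v)$ from $(E\setminus\Delta,\Delta)$ into $(R\setminus B,R\cap B)$. For $c\in\{a,b\}$, the map $\nu_c:=(f_c\circ u)\times(g_c\circ v)$ sends $\Delta$ into $S$ and $E\setminus\Delta$ into $E\setminus S$. Suppose that $(\alpha_i,\alpha_{i+1})\in E\setminus\Delta$ for all $i$. The edges
$$\nu_c(\alpha_0,\alpha_1),\ \nu_c(\alpha_1,\alpha_1),\ \nu_c(\alpha_1,\alpha_2),\ \dots,\ \nu_c(\alpha_{m-1},\alpha_m)$$
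form a walk in $E$. They lie alternately outside and inside $S$, so the walk never backtracks, and $\rho(\nu_c(\alpha_0,\alpha_m))=2m-1$. For $m\ge2$, we thus have $\nu_c(\alpha_0,\alpha_m)\notin E$ and
$$(u(\alpha_0),v(\alpha_m))\in B\ \Leftrightarrow\ 2m-1\le c\big(n(\nu_c(\alpha_0,\alpha_m))\big).$$

\bul By $(*)$, the set of $\alpha$ such that $s_l=t_l$ and $s_l0\subseteq\alpha$ for infinitely many $l$ is comeager. It contains a comeager set $\Omega$ invariant under finite changes. Each $\alpha\in\Omega$ is a limit of points $\beta\in\Omega$ with $(\alpha,\beta)\in E\setminus\Delta$. So we can choose the $\alpha_i$ in $\Omega$, with steps as small as we like.

Put $n_c:=n(\nu_c(\alpha_0,\alpha_2))$. As $\nu_a(\alpha_0,\alpha_0)\in E$, taking $\alpha_2$ close to $\alpha_0$ makes $n_a$ so large that $a(n_a)\notin b$. We then keep the later $\alpha_m$ so close to $\alpha_2$ that $n(\nu_c(\alpha_0,\alpha_m))=n_c$ for both values of $c$. Hence $2m-1\le a(n_a)\Leftrightarrow2m-1\le b(n_b)$ for all $m\ge2$. Both bounds are odd and at least $3$, so they are equal. This contradicts $a(n_a)\notin b$.\end{pf}

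\section{References.}

\noindent[A-H-N]\ \ A. Andretta, G. Hjorth and I. Neeman, {\it Effective cardinals of boldface pointclasses}, J. Math. Log. 7 (2007), 35-82

\noindent[C-M-M]\ \ R. Carroy, A. Medini and S. M\"uller, {\it Every zero-dimensional homogeneous space is strongly homogeneous under determinacy}, arXiv:1806.00332

\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[K-Ma]\ \ A. S. Kechris and A. S. Marks, {\it Descriptive graph combinatorics}, preprint

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1-44

\noindent[Le1]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan}, Fund. Math. 156 (1998), 131-165

\noindent[Le2]\ \ D. Lecomte, {\it Complexit\'e des bor\'eliens \`a coupes d\'enombrables}, Fund. Math. 165 (2000), 139-174

\noindent[Le3]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241-262

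\noindent[Le4]\ \ D. Lecomte, {\it How can we recognize potentially $\Pg\xi$ subsets of the plane?}, J. Math. Log. 9 (2009), 39-62

\noindent[Le5]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221 (2013), no. 1038 (we follow the numbering of arXiv:1002.1455)

\noindent[Le6]\ \ D. Lecomte, {\it Acyclicity and reduction}, arXiv:1607.04010

\noindent[Le-Za]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane}, arXiv:1507.05015

\noindent[Le-Ze]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism}, arXiv:1811.04738

\noindent[Lo-SR]\ \ A. Louveau and J. Saint Raymond, {\it The strength of Borel Wadge determinacy}, Cabal Seminar 81-85, Lect. Notes in Math. 1333, Springer-Verlag (1988), 1-30

\noindent[St]\ \ J. R. Steel, {\it Analytic sets and Borel isomorphisms}, Fund. Math. 108 (1980), 83-88

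\noindent[vW]\ \ R. Van Wesep, {\it Wadge degrees and descriptive set theory}, Cabal Seminar 76-77, Lect. Notes in Math. 689, Springer-Verlag (1978), 151-170

\noindent[W]\ \ W. W. Wadge, {\it Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983

\end{document}
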